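\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{T1}{Theorem 1}
\newtheorem*{T2}{Theorem 2}
\newtheorem*{T3}{Theorem 3}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\fu}{\mathfrak u}
\title{Second extensions and higher cohomology of simple $SL_3$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\small {\bf Abstract.} Let $G=SL_3$ over an algebraically closed field of characteristic $p>0$. With no restriction on $p$, we determine $\Ext^2_G(L,L')$ for all simple modules $L,L'$, and $H^n(G,L)$ for all simple $L$ and all $n\leq 4$. For every $n$, we show that $\Ext^n_G(L,L')$ vanishes if the highest weights differ in more than $2n$ $p$-adic digits, and we compute it if they differ in exactly $2n$.}

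\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$, and let $G=SL_3$, with first Frobenius kernel $G_1$. Write weights as $(a,b)=a\omega_1+b\omega_2$, and let $X_1$ be the set of restricted weights. A dominant weight has an expansion $\lambda=\lambda_0+p\lambda_1+\dots=\lambda_0+p\lambda'$ with \emph{digits} $\lambda_i\in X_1$. It labels a simple module $L(\lambda)=L(\lambda_0)\otimes L(\lambda')^{[1]}$, an induced module $\nabla(\lambda)$ and a Weyl module $\Delta(\lambda)$. Put $V=L(1,0)$. Let $\sigma$ be the graph automorphism, so that $\nabla(a,b)^\sigma=\nabla(b,a)$.

Yehia \cite{Yeh82} found $\Ext^1_G$ between all simple modules. Stewart \cite{Ste12} found $H^2(G,L)$ for all simple $L$ and all $p$, and Dzhumadil'daev and Ibraev \cite{DI14} found $H^3(G,L)$ for $p>3$. We extend Stewart's theorem to arbitrary pairs of simple modules, and also to degrees $3$ and $4$, in every characteristic. The answers are explicit recursions on the digits, in the manner of Parker's formulas for $SL_2$ \cite{Par07}.

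Write $[x,y]$ for the weight $(x-1,y-1)$. Apart from the Steinberg weight $[p,p]$, the set $X_1$ is a union of the following $G_1$-blocks:
\begin{align*}
\text{regular: }&l_i=[x_i,x_{i+1}],\ u_i=[p-x_{i+1},p-x_i]\quad(i\in\mathbb Z/3,\ x_i>0,\ \textstyle\sum x_i=p),\\
\text{singular: }&s_0=[p,x],\ s_1=[x,y],\ s_2=[y,p]\quad(x,y>0,\ x+y=p).
\end{align*}
We call the weights $u_i$ \emph{upper}. For $\lambda,\mu\in X_1$ put
\[E^j(\lambda,\mu)=\Ext^j_{G_1}(L(\lambda),L(\mu))^{[-1]}.\]
Then $E^j(\mu,\lambda)=E^j(\lambda,\mu)^\sigma$. We shall show that, up to this symmetry, Table 1 lists all non-zero values with $1\leq j\leq3$.

\begin{table}[h]\centering\small
\begin{tabular}{|l|c|c|c|}\hline
$(\lambda,\mu)$&$E^1$&$E^2$&$E^3$\\\hline
$(l_i,l_i)$&&$\nabla(1,1)$&\\
$(l_i,l_{i-1})$&&$V$&\\
$(u_i,u_i)$&&$(V\otimes V^*)\oplus\nabla(1,1)$&\\
$(u_i,u_{i-1})$&&$V\oplus V\oplus\nabla(0,2)$&\\
$(l_i,u_i)$&$K$&&$\nabla(1,1)^{\oplus2}$\\
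$(l_i,u_{i-1})$, $(u_i,l_{i-1})$&$V$&&$V\oplus\nabla(0,2)\oplus\nabla(2,1)$\\\hline
$(s_i,s_i)$&&$\nabla(1,1)$&\\
$(s_0,s_1)$, $(s_1,s_2)$&$V$&&$\nabla(2,1)$\\
$(s_0,s_2)$&&$\nabla(2,0)$&\\\hline
\end{tabular}
\caption{Extensions for $G_1$}
\end{table}

When $p=3$ we have $l_i=(0,0)$ and $u_i=(1,1)$ for all $i$. In that case, here and below, the value at a pair of regular weights is the sum over the three values of the second index. For example, $E^1((0,0),(1,1))=K\oplus V\oplus V^*$.

We need some further functions of $\lambda,\mu\in X_1$. Sums run over $\xi\in X_1$, and $\delta$ is the Kronecker symbol.
\begin{itemize}
\item Put $a(\lambda,\mu)=1$ if $\lambda-\mu$ is a weight of $V$, unless one of $\lambda,\mu$ is upper and the other has type $s_1$. In all other cases put $a(\lambda,\mu)=0$.

\item Put $c_K=\delta$ and $c_V=a$. Let $M$ be $\nabla(2,0)$, $\nabla(1,1)$ or $V\otimes V^*$. If neither weight is upper, $c_M(\lambda,\mu)$ is the Littlewood--Richardson multiplicity of $\nabla(\lambda)$ in $M\otimes\nabla(\mu)$. Otherwise
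\[c_{\nabla(2,0)}=\sum a(\lambda,\xi)a(\xi,\mu)-a(\mu,\lambda),\qquad c_{V\otimes V^*}=\sum a(\xi,\lambda)a(\xi,\mu),\]
and $c_{\nabla(1,1)}=c_{V\otimes V^*}-\delta$, except that $c_{\nabla(1,1)}=1$ if $p=3$ and $\{\lambda,\mu\}=\{(0,0),(1,1)\}$.

\item Put $D(\lambda,\mu)=0$ if either weight is $[p,p]$. Otherwise put
\[D(\lambda,\mu)=\bigoplus E^1(\lambda,\xi)^{\oplus a(\xi,\mu)}\]
if $\mu$ is regular, or if both weights are singular and $\mu\neq[p,p-1]$. In the remaining cases put $D(\lambda,\mu)=\bigoplus E^1(\xi,\mu)^{\oplus a(\lambda,\xi)}$.
\end{itemize}

For dominant $\lambda,\mu$ and a $G$-module $M$, set
\[e_n(M)=\dim\Ext^n_G(L(\lambda),M\otimes L(\mu)),\]
and let $e'_n(M)$ be the same number for the pair $\lambda',\mu'$.

\begin{T1}
Let $p$ be any prime and let $\lambda,\mu$ be dominant. Evaluate $\delta,a,c_M,D,E^j$ at $(\lambda_0,\mu_0)$. Then
\begin{gather}
e_2(K)=\delta\,e'_2(K)+e'_1(E^1)+e'_0(E^2),\label{r2}\\
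e_1(K)=\delta\,e'_1(K)+e'_0(E^1),\qquad e_1(V)=a\,e'_1(K)+e'_0(D),\label{r1}\\
e_0(M)=c_M\,\delta_{\lambda'\mu'}\qquad(M=K,\ V,\ \nabla(2,0),\ \nabla(1,1),\ V\otimes V^*),\label{r0}
\end{gather}
except that $\delta\,e'_0(V)$ is added to \eqref{r0} when $p=2$ and $M=\nabla(2,0)$. Moreover:
\begin{enumerate}
\item If $\lambda\neq\mu$, then $\dim\Ext^2_G(L(\lambda),L(\mu))$ is at most $3$ for odd $p$ and at most $1$ for $p=2$. The bound is attained for every $p$.
\item Let $g(a,b)$ be $1$ if $a+b=p-1$, and the number of non-zero entries of $(a,b)$ otherwise. Then
\[\dim\Ext^2_G(L(\lambda),L(\lambda))=\sum_{i:\ \lambda_i\neq[p,p]}g(\lambda_{i+1})+\sum_{i:\ \lambda_i\ \mathrm{upper}}\bigl(1+g(\lambda_{i+1})\bigr).\]
\end{enumerate}
\end{T1}

These formulas determine $e_2(K)$. Indeed $e_n$ is additive in $M$, replacing $M$ by $M^\sigma$ exchanges $\lambda$ and $\mu$, and the left sides of \eqref{r2} and \eqref{r1} vanish when $\lambda=\mu=0$.

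Theorem 2, in \S3, gives $H^3(G,L)$ and $H^4(G,L)$ for all $p$. It shows that the bound $\dim H^3(G,L)\leq2$, proved in \cite{DI14} for $p>3$, fails for $p=3$. Theorem 3, in \S4, holds in all degrees. For $SL_3$ it gives the optimal constant in the last question of \cite{Ste12}. We do not obtain $H^n(G,L)$ for all $n$ and $L$, and we end with a comment on that problem.

\section{Proof of Theorem 1}

Our general reference is \cite{Jan03}. Let $B=TU$ be the Borel subgroup of the negative roots, and let $\fu=\mathrm{Lie}\,U$. The positive roots are $\alpha=(2,-1)$, $\beta=(-1,2)$ and $\rho=(1,1)$. We write $Q$ for the root lattice and $W_p$ for the affine Weyl group. The \emph{class} of $(a,b)$ is $a-b$ modulo $3$. Every $G$-module is the direct sum of its components of the three classes. Put $\|(a,b)\|=\max(|a|,|b|,|a+b|)$, and let $\|M\|$ be the largest norm of a weight of $M$.

We use the well-known structure of the restricted induced modules: $\nabla(\lambda)$ is simple if $\lambda\in X_1$ is not upper, and $\nabla(u_i)/L(u_i)=L(l_i)$. The symmetries in \S1 come from $L(\lambda)^*\cong L(\lambda)^\sigma$. For a finite-dimensional $G$-module $M$, put
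\[\Phi^j=\Phi^j(M)=\Ext^j_{G_1}(L(\lambda_0),M\otimes L(\mu_0))^{[-1]}.\]

As in \cite{Ste12}, the first ingredient is the Lyndon--Hochschild--Serre spectral sequence.

\begin{prop}\label{spec}
There is a spectral sequence
\[\Ext^i_G(L(\lambda'),\Phi^j\otimes L(\mu'))\Rightarrow\Ext^{i+j}_G(L(\lambda),M\otimes L(\mu)).\]
If $\Ext_G^{j-i+1}(\Phi^j,\Phi^i)=0$ whenever $i<j\leq n$, then $e_n(M)=\sum_{j=0}^ne'_{n-j}(\Phi^j)$.
\end{prop}
\begin{proof}
The spectral sequence is \cite[I.6.6]{Jan03}. Take an injective resolution of $L(\lambda_0)^*\otimes M\otimes L(\mu_0)$, and let $C$ be the untwisted complex of its $G_1$-fixed points. Then $H^j(C)=\Phi^j$, and the abutment is the hypercohomology of $L(\lambda')^*\otimes C\otimes L(\mu')$. In degree $n$ we may replace $C$ by its truncation $\tau_{\leq n}C$.

Suppose that $\tau_{<j}C\cong\bigoplus_{i<j}\Phi^i[-i]$ in the derived category. Then the triangle $\tau_{<j}C\to\tau_{\leq j}C\to\Phi^j[-j]$ is classified by an element of $\bigoplus_{i<j}\Ext_G^{j-i+1}(\Phi^j,\Phi^i)$. By induction, $\tau_{\leq n}C\cong\bigoplus_{j\leq n}\Phi^j[-j]$.
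\end{proof}

Write $w(M)\leq d$ if $\Ext^i_G(M,N)=0$ for all $i>d$ and all $N$ with a good filtration.

\begin{lemma}\label{wd}
We have $w(\nabla(\nu))\leq1$ for $\nu=(1,1)$, $(2,0)$, $(2,1)$ and their images under $\sigma$. Also $w(\nabla(2,2))\leq2$.
\end{lemma}
\begin{proof}
Tensor products of copies of $V$ and $V^*$ are tilting, so they have $w\leq0$. The sequence $0\to V^*\to V\otimes V\to\nabla(2,0)\to0$ gives tilting resolutions of $\nabla(2,0)$ and $\nabla(2,0)\otimes V^*$ of length $1$, and of $\nabla(2,0)\otimes\nabla(0,2)$ of length $2$. Now use the sequence
\[0\to\nabla(a-1,0)\otimes\nabla(0,b-1)\to\nabla(a,0)\otimes\nabla(0,b)\to\nabla(a,b)\to0\]
of the divisor $G/B\subset\mathbb P^2\times\mathbb P^2$.
\end{proof}

The next two lemmas are standard. For the first, compare \cite[Prop.~3.1]{BNP06}.

\begin{lemma}\label{hom}
We have $p\|\Phi^0\|\leq\|M\|$. In particular, $G$ acts trivially on $\Phi^0$ if $\|M\|<p$.
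\end{lemma}
\begin{proof}
Let $\xi$ be a dominant weight of $\Phi^0$. Then $L(\lambda_0)\otimes p\xi$ embeds in $M\otimes L(\mu_0)$ over $G_1T$. Since $-\xi^\sigma$ is also a weight of $\Phi^0$, the module $L(\mu_0)\otimes p\xi^\sigma$ is a quotient of $M^*\otimes L(\lambda_0)$. Hence
\begin{equation}\label{ineq}
\|\lambda_0\|+p\|\xi\|\leq\|M\|+\|\mu_0\|,\qquad\|\mu_0\|+p\|\xi\|\leq\|M\|+\|\lambda_0\|.
\end{equation}
Add the two inequalities.
\end{proof}

\begin{lemma}\label{tens}
If $\mu\in X_1$ is regular, then $V\otimes L(\mu)\cong\bigoplus_{\xi\in X_1}L(\xi)^{\oplus a(\xi,\mu)}$. If $\mu\in X_1$ is singular and $\mu\neq[p,p],[p,p-1]$, then the two sides have the same components in singular blocks.
\end{lemma}
\begin{proof}
The module $V\otimes\nabla(\mu)$ is filtered by the $\nabla(\mu+\varepsilon)$, where $\varepsilon$ is a weight of $V$ and $\mu+\varepsilon$ is dominant.

If $\mu$ is regular, each $\mu+\varepsilon$ lies in the closure of the alcove of $\mu$. So the block components of $V\otimes L(\mu)$ are translates of $L(\mu)$. By \cite[II.7.15]{Jan03} they are the $L(\mu+\varepsilon)$ with $\mu+\varepsilon$ in the upper closure of the alcove, as claimed.

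In the second case, every dominant singular weight $\mu+\varepsilon$ is restricted. The corresponding sections are therefore simple induced modules, and these have no extensions between them.
\end{proof}

The second ingredient is the cohomology of $B_1$. For $\lambda\in X_1$ consider the $B$-module $F^j(\lambda,\mu)=\Ext^j_{B_1}(L(\lambda),\mu)^{[-1]}$. It satisfies $F^j(\lambda,\mu+p\nu)=F^j(\lambda,\mu)\otimes\nu$, and it vanishes unless $\lambda$ and $\mu$ are $G_1$-linked. Define $P(\lambda,\mu)$ by
\[\sum_jt^j\,\ch F^j(\lambda,\mu)=\frac{P(\lambda,\mu)}{(1-t^2e^\alpha)(1-t^2e^\beta)(1-t^2e^\rho)}.\]

Parts of the next two propositions have precedents. The case of trivial first argument goes back to \cite{AJ84,FP86a}, the values of $E^1$ are Yehia's, and Towers \cite{Tow14} describes the Ext algebras of singular blocks. The parity argument in Step 3 below is the usual one of Kazhdan--Lusztig theory. We need the $G$-module structures for every $p$, so we give proofs.

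\begin{prop}\label{bor}
In a regular block,
\begin{align*}
P(l_0,l_0)&=1,&P(u_0,u_0)&=1+t^2e^\rho,\\
P(l_0,u_0)&=t^3e^\rho,&P(u_0,l_0)&=t+t^3e^\rho,\\
P(l_0,l_2)&=t^2e^{\omega_1},&P(u_0,u_2)&=t^2(e^{\omega_1}+e^{2\omega_2}),\\
P(l_0,u_2)&=te^{\omega_1},&P(u_0,l_2)&=t(e^{\omega_1}+e^{\omega_2-\omega_1}).
\end{align*}
Indices may be rotated, and replacing the index $2$ by $1$ applies $\sigma$. In a singular block,
\begin{gather*}
P(s_1,s_1)=1-t^4e^\rho,\qquad P(s_1,s_2)=te^{\omega_1}(1-t^2e^\beta),\\
P(s_0,s_0)=1-t^2e^\alpha,\qquad P(s_0,s_2)=t^2e^{2\omega_1}(1-t^2e^\beta),\\
P(s_0,s_1)=te^{\omega_1}(1-t^2e^\beta)+te^{\omega_2-\omega_1}(1-t^2e^\alpha),
\end{gather*}
and exchanging $s_0$ with $s_2$ applies $\sigma$.
\end{prop}
\begin{proof}
Suppose first that $p$ is odd. Put $Z(\eta)=\Ind_{B_1T}^{G_1T}\eta$. For a $G_1T$-module $M$, let $\cF(M,\eta)$ be the part of
\[\Ext^*_{G_1}(M,Z(\eta))=\Ext^*_{B_1}(M,\eta)\]
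with weights in $pQ$. This is a graded module over $R=S(\fu^*)^{[1]}$, whose generators have degree $2$. The action comes from cup products through $S(\mathfrak g^*)^{[1]}\to H^{2*}(G_1,K)$. Hence connecting maps and the adjunction isomorphisms for translation functors are $R$-linear.

\emph{Step 1: the module $L=L(l_0)$.} There is a $T$-equivariant spectral sequence of $R$-modules $R\otimes H^*(\fu,L^*)\Rightarrow H^*(U_1,L^*)$; see \cite{FP86a} or \cite[I.9.20]{Jan03}. Kostant's theorem holds in the lowest alcove \cite{PT02}. Thus $H^j(\fu,L^*)$ has the weights $-w\cdot l_0$, where $w$ runs over the Weyl group elements of length $j$, each with multiplicity one. In order of length, the weights $w\cdot l_0$ are
\[l_0;\qquad u_2-p\omega_1,\ u_1-p\omega_2;\qquad l_2-p\omega_1,\ l_1-p\omega_2;\qquad u_0-p\rho.\]
They are distinct modulo $pQ$ because $l_0$ is regular, so the spectral sequence degenerates. Therefore $\cF(L,w\cdot l_0)$ is free over $R$ on one generator, of weight $0$ and degree $\ell(w)$. This gives $P(l_0,-)$.

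\emph{Step 2: translation to a wall.} Let $\cT$ be translation from $l_0$ to a weight $s_1$, and let $\cT'$ be its two-sided adjoint. The weights of $W_p\cdot l_0$ fall into pairs $\eta<\eta^+$ with a common translate $\bar\eta$. Modulo $pQ$, the triples $(\eta,\eta^+,\bar\eta)$ are
\[(l_0,u_0,s_1),\qquad(u_2,\ l_1+p\omega_2,\ s_2)-p\omega_1,\qquad(u_1,\ l_2+p\omega_1,\ s_0)-p\omega_2.\]
By \cite[II.9.22]{Jan03} there is an exact sequence $0\to Z(\eta)\to\cT'Z(\bar\eta)\to Z(\eta^+)\to0$. Since $\mathrm{End}_{G_1T}Z(\bar\eta)=K$, we may take its first map to be the unit of the adjunction. For $M$ in the linkage class of $l_0$ we obtain a long exact sequence
\begin{equation}\label{les}
\cF^{j-1}(M,\eta^+)\xrightarrow{\partial}\cF^j(M,\eta)\xrightarrow{\cT}\cF^j(\cT M,\bar\eta)\to\cF^j(M,\eta^+).
\end{equation}

The support variety of an induced module of singular highest weight contains no regular nilpotent element \cite[6.2.1]{NPV02}. The $U_1$-support is the intersection of the $G_1$-support with $\fu$ \cite{FP86b}. Hence $\Ext^*_{U_1}(L(s_i),K)$ is a torsion $R$-module.

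It follows that if $M$ is simple and $\cF(M,\eta^+)$ is free, then the last map in \eqref{les} is zero. In that case $\partial$ is injective, with cokernel $\cF(\cT M,\bar\eta)$. By Step 1 this applies to $M=L$.

\emph{Step 3: the module $L(u_0)$.} The counit gives an exact sequence
\[0\to\Delta(u_0)\to\cT'\cT L\to L\to0.\]
The induced map $\cF(L,\eta)\to\cF(\cT'\cT L,\eta)=\cF(\cT L,\bar\eta)$ is the map $\cT$ of \eqref{les}. It is onto, with kernel the image of $\partial$. Hence $\cF^j(\Delta(u_0),\eta)\cong\cF^j(L,\eta^+)$.

The modules $\cF(L,\eta)$ and $\cF(L,\eta^+)$ lie in degrees of opposite parity. So the sequence $0\to L\to\Delta(u_0)\to L(u_0)\to0$ yields
\[0\to\cF^{j-1}(L,\eta)\to\cF^j(L(u_0),\eta)\to\cF^j(L,\eta^+)\to0.\]
Since $\cT L(u_0)=0$, \eqref{les} also gives $\cF^j(L(u_0),\eta^+)\cong\cF^{j+1}(L(u_0),\eta)$. These two statements give $P(u_0,-)$, and they show that all the modules $\cF(L(u_0),-)$ are free.

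\emph{Step 4: singular weights.} Apply Step 2 to $L$ and to $L(u_1)\otimes(-p\omega_2)$. Their translates are $L(s_1)$ and $L(s_0)\otimes(-p\omega_2)$. For $(\lambda,s)=(l_0,s_1)$ or $(u_1,s_0)$ we get
\begin{align*}
P(s,s_1)&=P(\lambda,l_0)-tP(\lambda,u_0),\\
P(s,s_2)&=P(\lambda,u_2)-te^{\omega_2}P(\lambda,l_1),\\
P(s,s_0)&=P(\lambda,u_1)-te^{\omega_1}P(\lambda,l_2).
\end{align*}
When $p=3$, the indices on the right specify a single class and are not summed. Substitution gives the stated values.

\emph{Step 5: $p=2$.} Now $s_0=\omega_1$, $s_1=0$ and $s_2=\omega_2$. The restricted enveloping algebra of $\fu$ is
\[A=K\langle X,Y\rangle/(X^2,\ Y^2,\ XYXY+YXYX),\]
where $X,Y$ have weights $-\alpha,-\beta$. Up to shifts of weight, $AX\cong A/AX$ and $AY\cong A/AY$. These modules have periodic resolutions given by multiplication by $X$ and by $Y$. There are exact sequences
\begin{gather*}
0\to K_{-2\rho}\to AX\oplus AY\to\mathrm{rad}\,A\to0,\\
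0\to K_{-2\alpha-\beta}\to A/AY\to V\otimes(-\omega_1)\to0.
\end{gather*}
Apply $\Ext^*_A(-,K)$. The middle terms give only multiples of $\alpha$ or of $\beta$ as weights, whereas the left terms give only weights $\geq\rho$. So both restriction maps vanish. Writing $f_M=\sum t^j\ch\Ext_A^j(M,K)$, we find
\[f_K=1+\frac{te^\alpha}{1-te^\alpha}+\frac{te^\beta}{1-te^\beta}+t^2e^{2\rho}f_K,\qquad e^{\omega_1}f_V=\frac1{1-te^\beta}+te^{2\alpha+\beta}f_K.\]
To obtain $P(\lambda,\mu)$, multiply $e^\mu f_{L(\lambda)}$ by $\prod_{\gamma>0}(1-t^2e^{2\gamma})$, keep the terms whose weights are divisible by $2$, and halve those weights. This gives the five stated values.
\end{proof}

\begin{prop}\label{gone}
Table 1 is correct. Moreover $\|E^j(\lambda,\mu)\|\leq j$ for all $j\geq0$ and all $\lambda,\mu\in X_1$.
\end{prop}
\begin{proof}
For dominant $\mu$, \cite[II.12.2]{Jan03} and the tensor identity give a spectral sequence
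\begin{equation}\label{ind}
R^i\Ind_B^GF^j(\lambda,\mu)\Rightarrow\Ext^{i+j}_{G_1}(L(\lambda),\nabla(\mu))^{[-1]}.
\end{equation}
For $\mu\in X_1$, Proposition \ref{bor} gives $\|F^j\|\leq j$. Strong linkage \cite[II.6.13]{Jan03} bounds the norms of the weights of $R^i\Ind_B^G\xi$ by $\|\xi+\rho\|-2\leq\|\xi\|$. This proves the bound on $E^j$ if $\mu$ is not upper. For $\mu=u_i$, use in addition the sequence $0\to L(u_i)\to\nabla(u_i)\to L(l_i)\to0$.

Suppose that every weight of a $B$-module has both coordinates $\geq-1$. Then its higher induced modules vanish, and its induced module has one section $\nabla(\xi)$ for each dominant weight $\xi$, counted with multiplicity. By Proposition \ref{bor}, this applies to $F^j(\lambda,\mu)$ for $j\leq3$ in three cases: $\lambda$ is $l_i$ or $s_1$; both weights are upper; both weights lie in $\{s_0,s_2\}$. Up to symmetry these cases cover all pairs in a block.

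If $\mu$ is not upper, we now read $E^j$ from \eqref{ind}. If $\mu=u_i$, parity breaks the long exact sequence into pieces
\begin{equation}\label{ses}
0\to E^{j-1}(\lambda,l_i)\to E^j(\lambda,u_i)\to\Ind_B^GF^j(\lambda,u_i)\to0\qquad(j\leq3).
\end{equation}
We use this first for $\lambda=l_k$ and then, with the symmetry, for $\lambda=u_k$. Thus each $E^j$ has a good filtration with the sections shown in Table 1.

In singular blocks there is only one section. In regular blocks all sections are simple, except $\nabla(1,1)$ when $p=3$, and $\nabla(1,1)$ has no self-extensions. So the filtrations split, with one possible exception: the class $0$ component $E$ of $E^2(\rho,\rho)$ for $p=3$. For $p>3$ this proves the table, as $V\otimes V^*=K\oplus\nabla(1,1)$.

Let $p=3$. By \eqref{ses}, $E$ has a submodule $K$ with quotient $\nabla(1,1)^{\oplus2}$. The group $\Ext^1_G(\nabla(1,1),K)$ is spanned by the class of $V\otimes V^*$, which is uniserial of length $3$. Thus either $E$ is as claimed, or $E=K\oplus\nabla(1,1)^{\oplus2}$, which has Loewy length $2$. It suffices to embed $V\otimes V^*$ in $E$.

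Put $L=L(1,1)$ and $N=V\otimes L(2,0)$. The tilting module $N$ has sections $\nabla(1,1)$ and $\nabla(3,0)$, and composition factors $L,L,K,V^{[1]}$. Lemma \ref{hom} excludes $V^{[1]}$ from its socle. So its socle is $L$, and by duality so is its head. Hence $\mathrm{rad}\,N/\mathrm{soc}\,N=K\oplus V^{[1]}$. By Lemma \ref{tens}, $V^*\otimes L=L(1,2)\oplus L(2,0)$. The singular rows of Table 1 then give $\Ext^1_{G_1}(L,N)=0$.

It follows that $\Ext^1_{G_1}(L,\mathrm{rad}\,N)$ is spanned by the class of $N$. Therefore the kernel of the connecting map
\[\Ext^1_{G_1}(L,K\oplus V^{[1]})\to\Ext^2_{G_1}(L,L)\]
is spanned by the class of $N/\mathrm{soc}\,N$. This class has non-zero component in $\Ext^1_{G_1}(L,K)$. Otherwise the quotient of $N$ with factors $L,K$ would split over $G_1$, hence over $G$, although $N$ has simple head. So
\[\Ext^1_{G_1}(L,V^{[1]})^{[-1]}=(K\oplus V\oplus V^*)\otimes V\]
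embeds in $E^2(\rho,\rho)$, as required.
\end{proof}

The third ingredient identifies the functions defined in \S1.

\begin{lemma}\label{cd}
Let $\lambda,\mu\in X_1$, and let $M$ be as in \eqref{r0}. Then
\[\dim\Hom_G(L(\lambda),M\otimes L(\mu))=c_M(\lambda,\mu),\qquad\Ext^1_{G_1}(L(\lambda),V\otimes L(\mu))^{[-1]}\cong D(\lambda,\mu).\]
\end{lemma}
\begin{proof}
If neither weight is upper, the first space is $\Hom_G(\Delta(\lambda),M\otimes\nabla(\mu))$. Its dimension is the Littlewood--Richardson multiplicity.

If one weight is upper, then $p$ is odd, and Lemma \ref{tens} decomposes the tensor products of that simple module with $V$ and $V^*$. This settles $M=V$, and then $M=V\otimes V^*$ and $V\otimes V=\nabla(2,0)\oplus V^*$. The sequence $0\to K\to V\otimes V^*\to\nabla(1,1)\to0$ splits unless $p=3$. For $p=3$ its connecting map lands in $\Ext^1_G(L(\lambda),L(\mu))$. By Table 1 this group vanishes unless $\{\lambda,\mu\}=\{0,\rho\}$. In that case the required space is $\Hom_G(L(\rho),\nabla(\rho))=K$.

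For the second assertion, recall that $L[p,p]$ is projective over $G_1$. If neither weight is $[p,p]$, apply Lemma \ref{tens} to $V\otimes L(\mu)$, or its dual to $V^*\otimes L(\lambda)$. This covers every pair except $\lambda=[p-1,p]$, $\mu=[p,p-1]$. For that pair $D=0$, so we must show that $\Phi^1(V)=0$.

Here $\lambda=s_2$ in the block with $s_1=[1,p-1]$. The module $V\otimes L(\mu)$ has the quotient $\nabla(s_1+p\omega_1)$. Its other sections are $L(\lambda)$ and, for $p>2$, $L[p,p-2]$, and neither extends $L(\lambda)$ over $G_1$. We have $F^0(s_2,s_1)=0$, and $F^1(s_2,s_1)\otimes\omega_1$ has weights $\rho$ and $\alpha$. So \eqref{ind} gives an embedding $\Phi^1(V)\subseteq\nabla(1,1)$.

On the other hand, $L(\mu)$ embeds in the $G_1$-injective module $I=V\otimes L[p,p]$. Hence $\Phi^1(V)$ is a quotient of $\Hom_{G_1}(L(\lambda),V\otimes(I/L(\mu)))^{[-1]}$. A dominant weight $\xi$ of this module satisfies $\|\lambda+p\xi\|\leq2p$, so $p\|\xi\|\leq3$. Thus $\rho$ is not a weight of $\Phi^1(V)$. Since $\nabla(1,1)$ has socle $L(\rho)$, we get $\Phi^1(V)=0$.
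\end{proof}

\begin{proof}[Proof of Theorem 1]
The modules $E^1$, $E^2$ and $D$ have good filtrations and satisfy $w\leq1$. By Lemmas \ref{hom} and \ref{cd}, $\Phi^0(V)=K^{\oplus a}$. So Proposition \ref{spec} gives \eqref{r2} and \eqref{r1}. The same two lemmas give \eqref{r0} unless $p=\|M\|=2$.

Let $p=2$. As $V\otimes V^*=K\oplus\nabla(1,1)$, we may take $M=\nabla(\nu)$ with $\nu=(1,1)$ or $(2,0)$. By Lemma \ref{hom}, $\Phi^0$ is a sum of copies of $K,V,V^*$, and $K$ occurs $c_M$ times. A non-zero dominant weight $\xi$ of $\Phi^0$ forces equality in \eqref{ineq}. Then $\lambda_0+2\xi$ is the highest weight $\mu_0+\nu$ of $M\otimes L(\mu_0)$, and $\xi$ has multiplicity one.

For $\nu=(1,1)$ this requires $\{\lambda_0,\mu_0\}=\{\omega_1,\omega_2\}$. But then $\Phi^0=0$, since $L(1,1)$ is not a $G_1$-composition factor of $V\otimes V$ or its dual. For $\nu=(2,0)$ it requires $\lambda_0=\mu_0$ and $\xi=\omega_1$. This case does occur, because $V^{[1]}\subset\nabla(2,0)$, and it gives the extra term in \eqref{r0}.

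(i) Let $b=3$ for odd $p$ and $b=1$ for $p=2$. Only the component of $M$ in the class of $\lambda-\mu$ contributes to $e_n(M)$. We also have $e_1(K)\leq1$ by \cite{Yeh82}. Finally $e_0(M)\leq\dim M_{\lambda-\mu}$, because the homomorphisms counted by $e_0(M)$ embed in $\Hom_B(L(\lambda),M\otimes\mu)$.

In the formula for $e_1(V)$, the first term vanishes unless $\lambda',\mu'$ are distinct and of the same class. In that case the second term vanishes. The module $D$ is a sum of at most $b$ non-zero modules $E^1$; for $p=2$ this holds because $s_0,s_1,s_2$ have distinct classes. Each $E^1$ has at most one summand in each class. Hence $e_1(V)\leq b$.

If $\lambda_0\neq\mu_0$, at most one of $E^1,E^2$ is non-zero, and \eqref{r2} gives $e_2(K)\leq b$. If $\lambda_0=\mu_0$, then $e_2(K)=e'_2(K)+e'_0(E^2)$. Each term is at most $b$, the first by induction. Suppose both are non-zero. Then $\lambda'-\mu'$ has class $0$, and \eqref{r0} shows that $\lambda',\mu'$ differ in their lowest digit only. Now apply \eqref{r2} to $\lambda',\mu'$. It gives $e'_2(K)=0$, because simple modules have no self-extensions and $E^2(\lambda_1,\mu_1)$ has no component of class $0$. This contradiction proves the bound.

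For odd $p$, the pair $\lambda=u_1+p\omega_2$, $\mu=u_0+p\omega_1$ gives dimension $3$. For $p=2$, the pair $(2,2)$, $(0,0)$ gives dimension $1$.

(ii) When $\lambda=\mu$, \eqref{r2} reads $e_2(K)=e'_2(K)+e'_0(E^2)$. The definitions give $c_{\nabla(1,1)}(\nu,\nu)=g(\nu)$ and $c_{V\otimes V^*}(\nu,\nu)=1+g(\nu)$. Insert the class $0$ component of $E^2$ from Table 1 and iterate.
\end{proof}

\begin{remark}
Taking $\mu=0$ recovers the list in the arXiv version of \cite{Ste12}, except for two entries. These should be deleted, together with their duals and twists. For $p=3$, \eqref{r2} gives $H^2(G,L(1,1)\otimes L(0,1)^{[1]})\cong\Ext^1_G(V^*,V^*)=0$. For $p=2$, the module $L(1,0)\otimes L(1,0)^{[1]}\otimes L(0,1)^{[2]}$ has highest weight $(3,4)\notin Q$, so it has no cohomology.
\end{remark}

\section{Third and fourth cohomology: Proof of Theorem 2}

In this section $\mu=0$. Put $h_n(M;\lambda)=\dim\Ext^n_G(L(\lambda),M)$, so that $h_n(K;\lambda)=\dim H^n(G,L(\lambda))$. For $n\geq1$, call the pair $(M,n)$ \emph{admissible} if, up to $\sigma$, it is one of
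\[(K,\ n\leq4),\quad(V,\ n\leq3),\quad(\nabla(1,1),\ n\leq2),\quad(\nabla(2,0),1),\quad(\nabla(2,1),1).\]
If $M=L(\nu)$ with $\nu\in X_1$, then $\Phi^j(M)=E^j(\lambda_0,\nu)$, which is in Table 1 for $1\leq j\leq3$. The next proposition gives the remaining modules $\Phi^j(M)$ with $j\leq n$.

\begin{prop}\label{four}
\begin{enumerate}
\item For odd $p$, label the block of $0$ so that $l_0=0$. The non-zero modules $E^4(\lambda_0,0)$ are
\[E^4(l_0,l_0)=N,\qquad E^4(l_1,l_0)=\nabla(0,2)\oplus\nabla(2,1)=E^4(l_2,l_0)^\sigma.\]
Here $N=\nabla(1,1)\oplus\nabla(2,2)$ if $p\neq5$. If $p=5$, then $N$ is the tilting module $T(2,2)$, with socle $L(1,1)$. For $p=2$ the only non-zero value is $E^4(0,0)=\nabla(2,2)$.
\item For the admissible pairs with $M$ not simple, the non-zero $\Phi^j(M)$ with $j\leq n$ are, up to $\sigma$, as follows.
\end{enumerate}
\begin{center}\small
\begin{tabular}{|c|c|c|l|}\hline
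$p$&$M$&$\lambda_0$&$\Phi^j(M)$\\\hline
$3$&$\nabla(1,1)$&$(0,0)$&$\Phi^1=V\oplus V^*$\\
&&$(1,1)$&$\Phi^0=K$,\\
&&&$\Phi^2=\nabla(1,1)^{\oplus2}\oplus V\oplus V^*\oplus\nabla(2,0)\oplus\nabla(0,2)$\\\hline
$2$&$\nabla(2,0)$&$(0,0)$&$\Phi^0=V$\\
&&$(1,0)$&$\Phi^1=V\otimes V$, with socle $V^*$\\
&&$(0,1)$&$\Phi^1=\nabla(1,1)$\\\hline
$2$&$\nabla(2,1)$&$(0,1)$&$\Phi^0=V$\\
&&$(0,0)$&$\Phi^1=\nabla(2,0)$\\\hline
\end{tabular}
\end{center}
\end{prop}
\begin{proof}
All entries but two, and all the vanishing statements, follow from Proposition \ref{bor} and \eqref{ind} as in the proof of Proposition \ref{gone}. In (i) one first exchanges the two arguments. The $B$-weights involved have coordinates $\geq-1$, and the filtrations split for the same reasons as before.

The first exception is the entry $V\otimes V$. For $p=2$, apply $\Ext^*_{G_1}(V,-)$ to $0\to V^{[1]}\to\nabla(2,0)\to V^*\to0$. Since $E^0(s_0,s_2)=E^1(s_0,s_2)=0$, we get $\Phi^1=E^1(s_0,s_1)\otimes V=V\otimes V$. Its socle is $V^*$ by \eqref{r0}.

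The second exception is the class $0$ component of $E^4(0,0)$. Let $f_\alpha,f_\beta\in\fu^*$ be vectors of weights $\alpha,\beta$. The $B$-module $S^2(\fu^*)$ has a filtration whose sections, from the bottom, are
\[Kf_\alpha f_\beta,\qquad\beta\otimes(\fu^*/Kf_\alpha),\qquad S^2(\fu^*/Kf_\beta).\]
Let $P_\alpha,P_\beta$ be the minimal parabolic subgroups containing $B$. The middle section is killed by every $R^i\Ind_B^G$, because $\fu^*/Kf_\alpha$ is a $P_\alpha$-module and $\langle\beta,\alpha^\vee\rangle=-1$. The top section is $\Ind_B^{P_\beta}(2\rho)$. So the bottom and top sections induce to $\nabla(1,1)$ and $\nabla(2,2)$, with no higher terms.

For odd $p$, the class $0$ component of $F^4(0,0)$ is $S^2(\fu^*)$, by Step 1 of Proposition \ref{bor}. Thus $N$ has sections $\nabla(1,1)$ and $\nabla(2,2)$. For $p\neq5$ they lie in different blocks, so $N$ splits. For $p=5$, the ring $H^{2*}(G_1,K)^{[-1]}$ is the coordinate ring of the nilpotent cone \cite{AJ84}, so $N=S^2(\mathfrak g^*)/K$. The module $S^2(\mathfrak g^*)$ is tilting, and $K$ splits off by linkage. Hence $N$ is tilting, and $N=T(2,2)$.

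For $p=2$, consider the $B$-equivariant ring map $S(\fu^*)\to F^{2*}(0,0)$. The nilradicals $\mathfrak n$ of $\mathrm{Lie}\,P_\alpha$ and $\mathrm{Lie}\,P_\beta$ are abelian with zero $p$-map, so $S(\mathfrak n^*)^{[1]}$ embeds in their restricted cohomology. Restricting to both shows that the kernel of our map lies in $(f_\alpha)\cap(f_\beta)=(f_\alpha f_\beta)$. Since $P(0,0)=1-t^4e^\rho$, comparison of characters gives $F^4(0,0)=S^2(\fu^*)/Kf_\alpha f_\beta$. This induces to $\nabla(2,2)$.
\end{proof}

\begin{T2}
Let $p$ be any prime, let $\lambda$ be dominant and let $(M,n)$ be admissible. Then
\begin{equation}\label{rec}
h_n(M;\lambda)=\sum_{j=0}^nh_{n-j}(\Phi^j(M);\lambda'),
\end{equation}
where the $\Phi^j(M)$ are given by Table 1 and Proposition \ref{four}. For $j<n$, each indecomposable summand $M'$ of $\Phi^j(M)$ gives an admissible pair $(M',n-j)$. For $j=n$, each indecomposable summand has a simple socle $L(\nu)$ and contributes $\delta_{\lambda'\nu}$. Together with $h_n(M;0)=0$, this determines $H^n(G,L(\lambda))$ for all $n\leq4$.
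\end{T2}
\begin{proof}
All the $\Phi^j(M)$ with $j\leq n$ have good filtrations. By Lemma \ref{wd} they satisfy $w\leq1$, except that we only know $w(\Phi^4(K))\leq2$. But $\Phi^3(K)=0$ whenever $\Phi^4(K)\neq0$. So Proposition \ref{spec} applies and gives \eqref{rec}.

Now let $j<n$. For $j\leq1$ the summands are among $K,V,V^*$. For $j=2$ they are among $V,V^*,\nabla(1,1)$ if $M=K$, and they may also be $\nabla(2,0)$ or $\nabla(0,2)$ if $M=V$ or $V^*$. For $j=3$ we have $n-j=1$, and the summands come from the last column of Table 1. All the resulting pairs are admissible.

For $j=n$, each summand is an induced module, or $T(2,2)$ with $p=5$, or one of $V\otimes V$, $V^*\otimes V^*$ with $p=2$. All of these have simple socles. Finally, $h_n(M;0)=0$ because $M$ is an induced module.
\end{proof}

\begin{remark}
For $p=3$, Theorem 2 gives
\[\dim H^3(G,L(12,12))=h_3(K;(4,4))+h_1(\nabla(1,1);(4,4))=2+1=3.\]

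For $p=2$, write $v,\bar v,s$ for the digits $(1,0),(0,1),(1,1)$. Take the following words and their images under $v\leftrightarrow\bar v$:
\[\text{degree 1: }vv;\qquad\text{degree 2: }0s,\ v0\bar v;\qquad\text{degree 3: }v00v,\ vvs,\ v\bar vv,\ v\bar v0\bar v.\]
Unwinding \eqref{rec}, $\dim H^3(G,L(\lambda))$ is the number of ways to cut the string $\lambda_0\lambda_1\cdots$ into zeros and such words, of total degree $3$.
\end{remark}

\section{Arbitrary degree: Proof of Theorem 3}

Let $d(\lambda,\mu)$ be the number of $i$ with $\lambda_i\neq\mu_i$. Stewart \cite{Ste12} asked for a bound on $d(\lambda,\mu)$ when $\Ext^n_G(L(\lambda),L(\mu))\neq0$, and suggested the value $4$ for $n=2$. Parshall, Scott and Stewart \cite{PSS13} proved that a bound exists for every root system. Their constant carries a factor $\lfloor\log_p(3n+2h-2)\rfloor+1$, where $h$ is the Coxeter number. We use an induction of the same kind, and Proposition \ref{gone} makes it sharp for all $p$ and $n$.

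\begin{T3}
Let $p$ be any prime and let $n\geq0$.
\begin{enumerate}
\item If $d(\lambda,\mu)>2n$, then $\Ext^n_G(L(\lambda),L(\mu))=0$.
\item Suppose $d(\lambda,\mu)=2n$. Then $\Ext^n_G(L(\lambda),L(\mu))=K$ if the positions where the digits differ form $n$ disjoint pairs $\{i,i+1\}$, each satisfying
\[\Ext^1_G(L(\lambda_i+p\lambda_{i+1}),L(\mu_i+p\mu_{i+1}))\neq0.\]
Otherwise the group is zero.
\end{enumerate}
The pair $\lambda=\sum_{i=0}^{n-1}p^{2i}(p+1,p-2)$, $\mu=0$ shows that the bound $2n$ is attained.
\end{T3}
\begin{proof}
(i) We show, by induction on the number of digits, that
\begin{equation}\label{dig}
e_n(M)\neq0\quad\Longrightarrow\quad d(\lambda,\mu)\leq2n+\|M\|.
\end{equation}
This is clear for $\lambda=\mu=0$. Put $m=\|M\|$. By the spectral sequence of Proposition \ref{spec}, it suffices to show that every non-zero $\Phi^j$ satisfies
\[\|\Phi^j\|+d(\lambda_0,\mu_0)\leq2j+m.\]

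If $j=m=0$, then $M$ and $\Phi^0$ are trivial and $\lambda_0=\mu_0$. If $j=0<m$, Lemma \ref{hom} gives $\|\Phi^0\|\leq m-1$.

Let $j\geq1$. Every composition factor $L(\xi_0)\otimes L(\xi')^{[1]}$ of $M\otimes L(\mu_0)$ has $\|\xi'\|\leq m$. This is clear for $m=0$, and for $m\geq1$ we have $p\|\xi'\|\leq m+2p-2<p(m+1)$. By Proposition \ref{gone},
\begin{equation}\label{nb}
\|\Phi^j\|\leq j+m\leq2j+m-1.
\end{equation}
This proves \eqref{dig}.

(ii) We may assume $n\geq1$. Suppose $\lambda_0=\mu_0$. By \eqref{dig} and $\|E^j\|\leq j$, the rows $j\geq1$ of the spectral sequence vanish in total degree at most $n$. So $e_n(K)=e'_n(K)$, and we may delete the lowest digit.

Suppose $\lambda_0\neq\mu_0$. Then row $0$ vanishes, and the rows $j\geq2$ vanish in total degree at most $n$. So $e_n(K)=e'_{n-1}(E^1)$. A summand $K$ of $E^1$ contributes nothing, by (i).

For a summand $V$, apply the spectral sequence at the next digit. We have $\|\Phi^j(V)\|<2j$ for all $j\geq1$, by Lemma \ref{cd} for $j=1$ and by \eqref{nb} for $j\geq2$. Let $\lambda'',\mu''$ be obtained by deleting the two lowest digits, so that $d(\lambda'',\mu'')\geq2n-2$. By \eqref{dig}, only row $0$ can be non-zero in total degree at most $n-1$. Hence $V$ contributes
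\[a(\lambda_1,\mu_1)\dim\Ext^{n-1}_G(L(\lambda''),L(\mu'')).\]
The summand $V^*$ is treated symmetrically.

Therefore $e_n(K)=r\dim\Ext^{n-1}_G(L(\lambda''),L(\mu''))$, where $r$ depends only on the two lowest digits and vanishes if $\lambda_1=\mu_1$. If $\lambda_1\neq\mu_1$, the case $n=1$ identifies $r$ with $\dim\Ext^1_G(L(\lambda_0+p\lambda_1),L(\mu_0+p\mu_1))$, which is at most $1$. Induction now proves (ii).

For the last assertion, note that $(p+1,p-2)=(1,p-2)+p(1,0)$ and that $V$ is a summand of $E^1((1,p-2),0)$.
\end{proof}

A formula for $H^n(G,L)$ in all degrees remains out of reach of this method. The modules $\Phi^j(M)$ cease to be sums of induced modules, as $T(2,2)$ and $V\otimes V$ already show, and the answer then depends on more than their characters.

\begin{question}
Is there an explicit class of $SL_3$-modules which contains $K$, is closed under all the functors $\Phi^j$, and satisfies \eqref{rec} in every degree?
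\end{question}

\end{document}
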